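\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\EK}{E_{K_\sigma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\pf}{\par\smallskip\noindent{\it Proof: }}
\newcommand{\pff}{\hfill$\square$\par\smallskip}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{conj}[prop]{Conjecture}

\title{A dichotomy for permutative equivalence between disjointly supported sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a Banach space with a normalized unconditional basis. Either the basis is equivalent to the canonical basis of $c_0$ or of some $\ell_p$, or the complete $K_\sigma$ equivalence relation, and hence $E_0$, is Borel reducible to permutative equivalence between normalized sequences of disjointly supported blocks of $X$. This proves a conjecture of Ferenczi, and Tsirelson's space shows that the lower bound is optimal. The companion conjecture for successive blocks is false. It follows that in any separable Banach space the normalized unconditional basic sequences are either all equivalent to the basis of $\ell_2$, or fall into $2^\omega$ classes of permutative equivalence.\footnote{MSC: 46B03, 46B15, 03E15.}
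\end{abstract}

\section{Introduction}

By the theorems of Gowers \cite{G} and of Komorowski and Tomczak-Jaegermann \cite{KT}, every infinite-dimensional Banach space not isomorphic to $\ell_2$ has two non-isomorphic infinite-dimensional subspaces. Ferenczi and Rosendal \cite{FR} conjectured that a separable space of this kind is even {\em ergodic}, that is, that the relation $E_0$ of eventual agreement on $2^\omega$ is Borel reducible to isomorphism between its subspaces. Here $E$ is Borel reducible to $F$ if $\alpha E\beta\Leftrightarrow f(\alpha)Ff(\beta)$ for some Borel map $f$. The conjecture holds for asymptotically Hilbertian spaces \cite{A}, for spaces which are not near Hilbert \cite{C} and for Orlicz sequence spaces \cite{RK}. To our knowledge it is open in general.

There is a parallel problem for bases, in which the canonical bases of $c_0$ and $\ell_p$ take the place of $\ell_2$. Two basic sequences are {\em permutatively equivalent}, written $\sim^{perm}$, if one is equivalent to a rearrangement of the other. Bourgain, Casazza, Lindenstrauss and Tzafriri \cite{BCLT}, extending a theorem of Zippin, showed that these canonical bases are the only unconditional bases permutatively equivalent to all their normalized block-sequences. On the class of all unconditional bases, $\sim^{perm}$ is a complete analytic equivalence relation \cite{FLR}. The question is how complex it has to be inside a given space.

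Write $bb(X)$ for the set of normalized block-sequences of a basis of $X$, and $dsb(X)$ for the set of normalized sequences of disjointly supported blocks, with the Borel structure inherited from $X^\omega$.

\begin{conj}[Ferenczi, \cite{F} Conjecture 1.4]\label{conj}
Suppose that a normalized basis of $X$ is equivalent to none of the canonical bases of $c_0$ and $\ell_p$, $1\le p<\infty$. Then
\begin{itemize}
\item[(i)] $E_0$ is Borel reducible to $\sim^{perm}$ on $bb(X)$;
\item[(ii)] if the basis is unconditional, $E_0$ is Borel reducible to $\sim^{perm}$ on $dsb(X)$.
\end{itemize}
\end{conj}

The closest results we know are those of \cite{F}. A counterexample to (i) is saturated with $c_0$ or some $\ell_p$. A counterexample to (ii) satisfies an upper $p$-estimate for some $p$, and each of its normalized block-sequences has a subsequence equivalent to the basis of $\ell_p$. The matching lower estimate is obtained there by duality. Accordingly, \cite{F} Theorem 3.1 assumes that the basis is shrinking, and reduces $E_0$ to $\sim^{perm}$ on $dsb(X)$ {\em or on} $dsb(X^*)$. Likewise, \cite{F} Theorem 3.2 finds $2^\omega$ permutatively inequivalent unconditional bases among the subspaces {\em or the quotients} of a non-Hilbertian space with an unconditional basis.

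We settle both parts of Conjecture \ref{conj}. In Section 2 we prove (ii), with $E_0$ replaced by the complete $K_\sigma$ equivalence relation $\EK$ (Theorem \ref{main}). This relation lies strictly above $E_0$, and is not reducible to the orbit relation of any Borel action of a Polish group (see \cite{R,FG}).

In Section 3 we remove the quotients from \cite{F} Theorem 3.2, and extend it to all separable spaces (Theorem \ref{subspaces}). We show that $\EK$ is the exact complexity for Tsirelson's space, so that no larger relation can be used in Theorem \ref{main} (Proposition \ref{tsirelson}). Finally we observe that (i) is false (Proposition \ref{two}).

Our reductions use the perturbations $y_i+\delta x_i$ introduced in \cite{F}, and Lemma \ref{upperlemma} and Proposition \ref{upper} adapt arguments of that paper to $\EK$. A perturbation can only increase norms, so by itself it detects only the failure of an upper estimate. The new part of the proof concerns the lower estimate. We construct a sequence of finite families whose sums are much smaller than in $\ell_q$, although every short subfamily, even one spread over many of the families, has a sum as large as in $\ell_q$. We also use types in the manner of Krivine and Maurey \cite{KM}, approximate eigenvectors for dilations as in the proofs of Krivine's theorem \cite{Kr,L}, and the geometric sums by which Androulakis, Odell, Schlumprecht and Tomczak-Jaegermann \cite{AOST} dominate countably many spreading models.

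\subsection{Notation}

Scalars are real. Until the end of Section 2, $X$ has a normalized $1$-unconditional basis. Renorming to achieve this is harmless, since multiplying the terms of an unconditional sequence by scalars bounded above and away from $0$ preserves its equivalence class.

A {\em block} is a non-zero finitely supported vector. A {\em family} always means a finite or countable family of blocks with pairwise disjoint supports. It lies {\em after} $M$ if these supports are contained in $(M,\infty)$. Finite families are {\em successive} if each lies after the supports of the preceding ones. The space $X$ satisfies an {\em upper}, resp.\ {\em lower}, $p$-{\em estimate} with constant $K$ if for all finite families
$$\Big\|\sum x_i\Big\|\le K\Big(\sum\norm{x_i}^p\Big)^{1/p},\quad\text{resp.}\quad\Big(\sum\norm{x_i}^p\Big)^{1/p}\le K\Big\|\sum x_i\Big\|.$$
Throughout, we put
$$q=\inf\{r\ge1: X\text{ satisfies a lower $r$-estimate}\}\in[1,\infty],$$
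and read $\ell_q$ as $c_0$ if $q=\infty$. Thus $X$ satisfies a lower $r$-estimate for every $r>q$. By Krivine's theorem for the upper index of a Banach lattice \cite{Kr,S}, for all $n$ and $\eps>0$ there are $n$ disjoint vectors of $X$ which are $(1+\eps)$-equivalent to the basis of $\ell_q^n$. We may truncate them and discard those which meet $[1,M]$. So after every $M$ there are normalized families $(x_i)$ of any finite size such that
$$\tfrac12\norm a_q\le\Big\|\sum a_ix_i\Big\|\le2\norm a_q\quad\text{for all scalar sequences }a.$$
We call them {\em Krivine families}.

We realize $\EK$ on the compact space $\prod_{k\ge1}\{0,\dots,k-1\}$ by
$$\alpha\,\EK\,\beta\iff\sup_k|\alpha(k)-\beta(k)|<\infty.$$
Every $K_\sigma$ equivalence relation on a Polish space, in particular $E_0$, is Borel reducible to it \cite{R}. We shall also use the Schroeder--Bernstein principle \cite{M}: two unconditional basic sequences, each permutatively equivalent to a subsequence of the other, are permutatively equivalent.

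\subsection{General results about types}

An $n$-{\em type} is an ultrafilter on the set of $n$-tuples of finitely and disjointly supported vectors, possibly zero, which contains a bounded set and, for each $M$, the set of tuples supported after $M$. A {\em type} is a $1$-type. The {\em marginals} of an $n$-type are its images under the coordinate maps. By $m$ {\em independent copies} of an $n$-type $\mathcal U$ we mean the Fubini power $\mathcal U^{\otimes m}$. This is an $mn$-type, and limits along it are iterated limits with the first copy outermost.

For a type $\sigma$ and a Lipschitz function $f$ on $X$, let $f(\sigma)=\lim_{z\to\sigma}f(z)$. This defines $\norm\sigma$ and $\norm{x+\sigma}$. The type $b\sigma$ is the image of $\sigma$ under multiplication by $b$, and $\sigma*\tau$ is the image of $\sigma\otimes\tau$ under addition, so that
$$f(\sigma*\tau)=\lim_{x\to\sigma}\lim_{y\to\tau}f(x+y).$$
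This product is associative, but need not be commutative. If $(\sigma_v)$ is bounded and $\mathcal V$ is an ultrafilter on the indices, then the limit ultrafilter $\sigma=\lim_{\mathcal V}\sigma_v$ is a type, and $f(\sigma)=\lim_{\mathcal V}f(\sigma_v)$.

A {\em word} is a product $a_1\sigma_1*\dots*a_n\sigma_n$. Inequalities for disjoint vectors pass to words. In particular the norm of a word is nondecreasing in each $|a_i|$, and upper estimates apply to any splitting of a word into subwords, whether or not their factors are consecutive. The {\em spreading model} of a normalized type $\sigma$ is the $1$-unconditional, $1$-subsymmetric sequence $(s_i)$ given by $\norm{\sum a_is_i}=\norm{a_1\sigma*\dots*a_n\sigma}$. For any type we put
$$L(\sigma)=\inf\{\norm{a_1\sigma*\dots*a_n\sigma}: n\ge1,\ \norm a_q=1\}.$$

Let $\mathcal S$ be a countable set of types. Enumerate as $f_1,f_2,\dots$ the $1$-Lipschitz functions $z\mapsto\norm{x+bz+w}$, where $x$ is a finitely supported rational vector, $b\in[-1,1]$ is rational, and $w$ is a possibly empty word in $\mathcal S$ with rational coefficients. If each of $\xi,\eta$ is a vector or a type, put
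$$d(\xi,\eta)=\sum_j2^{-j}\min(1,|f_j(\xi)-f_j(\eta)|).$$
This is a pseudometric, and $d(z,z')\le\norm{z-z'}$ for vectors. We have $\lim_{z\to\sigma}d(z,\sigma)=0$, and $\lim_{\mathcal V}d(\sigma_v,\sigma)=0$ if $\sigma=\lim_{\mathcal V}\sigma_v$. In particular, a normalized type is approximated arbitrarily well by normalized blocks lying after any given $M$. In each use of $d$ below, $\mathcal S$ consists of the countably many types being approximated.

The next lemma is a form of the usual extraction of a spreading model \cite{BS}.

\begin{lemm}\label{stab}
(i) Suppose $\sigma_i\in\mathcal S$ and $\lim_jd(z^i_j,\sigma_i)=0$ for $i\le n$. Then
$$\lim_{j_1}\cdots\lim_{j_n}\Big\|\sum_ia_iz^i_{j_i}\Big\|=\norm{a_1\sigma_1*\dots*a_n\sigma_n}.$$

(ii) Suppose $\sigma\in\mathcal S$, $\norm\sigma>0$, and $Y_l$ are finite sets of vectors such that $\max_{z\in Y_l}d(z,\sigma)\to0$. After passing to a subsequence of $(Y_l)$ and relabelling, we have
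$$\tfrac12\norm{a_1\sigma*\dots*a_n\sigma}\le\Big\|\sum_ia_iz_i\Big\|\le2\norm{a_1\sigma*\dots*a_n\sigma}$$
for all scalars $a_i$, whenever $n\le l_1<\dots<l_n$ and $z_i\in Y_{l_i}$.
\end{lemm}

\pf If $d(z_j,\sigma)\to0$, then $(z_j)$ is bounded. By density and homogeneity, $\norm{x+bz_j+w}\to\norm{x+b\sigma*w}$ for all $x\in X$, all real $b$ and all words $w$ in $\mathcal S$. The convergence is uniform when $x$, $b$ and the coefficients of $w$ range over compact sets. Taking limits from the innermost one gives (i).

For (ii), choose the $l$-th term of the subsequence so that its elements $z$ satisfy
$$\big|\norm{x+bz+w}-\norm{x+b\sigma*w}\big|\le2^{-l-1}\norm\sigma$$
whenever $x$ is a combination of vectors from the earlier terms, $w$ is a word in $\sigma$ of length at most $l$, and all coefficients, including $b$, lie in $[-1,1]$. If $\max|a_i|=1$, then replacing $z_n,\dots,z_1$ in turn by $\sigma$ changes the norm by at most $\norm\sigma/2$ in total. The resulting word has norm at least $\norm\sigma$.\pff

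\section{Reducing $\EK$ to permutative equivalence}

A {\em system} consists of a partition of a countable set $I$ into nonempty sets $I_1,I_2,\dots$, numbers $0<\delta_k\le1$, and normalized blocks $x_i,y_i$ $(i\in I)$, all with pairwise disjoint supports. For $\alpha$ in the domain of $\EK$ put
$$t_k(\alpha)=2^{-\alpha(k)}\delta_k,\qquad u_i^\alpha=y_i+t_k(\alpha)x_i\quad(i\in I_k).$$
Then $2^{-k}\delta_k\le t_k(\alpha)\le\delta_k$ and $1\le\norm{u_i^\alpha}\le2$. If $\alpha\,\EK\,\beta$, then $u^\alpha$ and $u^\beta$ are equivalent, by unconditionality.

We call $X$ {\em rich} if it has a system for which $u^\alpha\sim^{perm}u^\beta$ implies $\alpha\,\EK\,\beta$. In that case, enumerating $I$ and normalizing $u^\alpha$ gives a continuous reduction of $\EK$ to $\sim^{perm}$ on $dsb(X)$.

Whenever we verify this implication, $\pi$ denotes a permutation of $I$ and $C$ a constant such that
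$$C^{-1}\Big\|\sum a_iu_i^\alpha\Big\|\le\Big\|\sum a_iu_{\pi(i)}^\beta\Big\|\le C\Big\|\sum a_iu_i^\alpha\Big\|$$
for all finitely supported $(a_i)$. Since $\alpha$ and $\beta$ may be exchanged, it is enough to bound $t_k(\alpha)/t_k(\beta)$ on one side for large $k$.

\subsection{The upper estimate}

Let $s=(s_i)$ be a normalized, $1$-unconditional, $1$-subsymmetric sequence. For a finite ordered family $v=(v_i)$, let $D(v)$ be the least constant such that $\norm{\sum a_iv_i}\le D(v)\norm{\sum a_is_i}$ for all $a$. Let $D^*(v)$ be the minimum of $D$ over all orderings of $v$. We have $D(v)\le\sum\norm{v_i}$. Moreover $D$ does not increase on passing to subfamilies, and is subadditive both for termwise sums and for splittings into subfamilies with the induced order.

\begin{lemm}\label{upperlemma}
Let $Y_1,Y_2,\dots$ be successive, finite, ordered, normalized families with $|Y_l|\ge l$ and $D(Y_l)\le2$. Order their union lexicographically, and assume one of the following.
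\begin{itemize}
\item[(a)] $D(A)\le2$ whenever $A\subset\bigcup_{l\ge n}Y_l$ and $|A|\le n$.
\item[(b)] For each $K$ there is $m$ such that $D^*(A)>K$ whenever $A$ consists of one vector from each of $m$ different sets $Y_l$, $l\ge m$.
\end{itemize}
If $X$ is not rich, then $D^*$ is bounded on the finite normalized families of $X$.
\end{lemm}

\pf Suppose that $D^*$ is unbounded. Removing the vectors which meet $[1,M]$ lowers $D^*$ by at most $M$, so $D^*$ is unbounded after every $M$.

We build a system whose sets $I_k$ are consecutive intervals of $\N$. At step $k$, put $S_k=1+|I_1|+\dots+|I_{k-1}|$ and $\delta_k=1/S_k$. After all the vectors already chosen, take a normalized family $(x_i)_{i\in I_k}$ on which $D^*$ has a value $D_k\ge2^kS_k^2$, and enumerate it so that $D$ also has the value $D_k$. Let $(y_i)_{i\in I_k}$ be the first $|I_k|$ vectors of a set $Y_l$, $l\ge|I_k|$, lying after this family. Note that $t_k(\beta)D_k\ge S_k$ for every $\beta$.

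Suppose $u^\alpha\sim^{perm}u^\beta$. Split $\pi(I_k)$ into its parts $A_<,A_=,A_>$ lying before, in and after $I_k$. Since $|I_k|\delta_l\le1$ for $l>k$,
$$D(u^\beta|_{A_<})\le2S_k,\quad D(u^\beta|_{A_=})\le2+t_k(\beta)D_k,\quad D(u^\beta|_{A_>})\le D(y|_{A_>})+1.$$

We claim that there is $m$ such that $D(y|_{A_>})\le2m$ for all large $k$. Under (a), take $m=1$. Under (b), take the $m$ given for $K=3C$, and let $k\ge m$, so that $m\delta_k\le1$. Every $m$-element set $J\subset I_k$ satisfies $D(u^\alpha|_J)\le3$, whence
$$D^*(y|_{\pi(J)})\le D^*(u^\beta|_{\pi(J)})\le3C.$$
So $A_>$ meets fewer than $m$ of the sets $I_l$, and the claim follows.

Consequently, for large $k$,
$$t_k(\alpha)D_k\le D^*(u^\alpha|_{I_k})\le CD(u^\beta|_{\pi(I_k)})\le C(2m+6)\,t_k(\beta)D_k.$$
Thus $X$ is rich.\pff

\begin{prop}\label{upper}
If $X$ is not rich, then $X$ satisfies an upper $q$-estimate, and $L(\rho)>0$ for every normalized type $\rho$.
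\end{prop}

\pf Let $s$ be the spreading model of $\rho$. Take successive normalized blocks converging to $\rho$ for $d$, and apply Lemma \ref{stab}(ii) to the singletons. Cut the resulting sequence into consecutive groups $Y_l$ of size $l$. Then (a) of Lemma \ref{upperlemma} holds. Hence there is $K_\rho$ such that
\begin{equation}\label{dom}
\text{every finite normalized family is, in some order, $K_\rho$-dominated by $s$.}
\end{equation}
Applied to Krivine families, this gives $L(\rho)\ge1/(2K_\rho)$.

Now take successive Krivine families $Z_n$ with $|Z_n|=n$. The subsets $W$ of their union with $\sup_n|W\cap Z_n|<\infty$ form a proper ideal containing the finite sets. An ultrafilter disjoint from this ideal defines a normalized type $\sigma$. We can therefore find successive families $Y_l$, each made of $l$ vectors from a single $Z_n$, all within distance $1/l$ of $\sigma$. Apply Lemma \ref{stab}(ii) to them.

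Suppose the spreading model of $\sigma$ is not dominated by the basis of $\ell_q$. Then (b) of Lemma \ref{upperlemma} holds with $s$ the basis of $\ell_q$. But (b) itself makes $D^*$ unbounded, which contradicts that lemma. So the spreading model of $\sigma$ is dominated by the basis of $\ell_q$, and (\ref{dom}) for $\rho=\sigma$ gives the upper $q$-estimate.\pff

From here until Theorem \ref{main}, we assume that $q<\infty$ and that $X$ satisfies an upper $q$-estimate with constant $\kappa\ge1$.

\begin{prop}\label{uniform}
If $X$ is not rich, then there is $0<c\le1$ such that
\begin{equation}\label{c}
L(\rho)\ge c\quad\text{for every normalized type }\rho.
\end{equation}
\end{prop}

\pf Otherwise take normalized types $\rho_k$ with $L(\rho_k)\to0$, and let $\rho_\infty$ be their limit along a free ultrafilter. By Proposition \ref{upper}, $\lambda=L(\rho_\infty)>0$. Put $\delta_k=2^{-k^2}$. Passing to a subsequence, we may assume that $d(\rho_k,\rho_\infty)\to0$ and $L(\rho_k)\le2^{-k}\delta_k$. Choose a system with $I_k=\{k\}\times\N$ and
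$$d(y_{k,j},\rho_k)\le\frac1{k+j},\qquad d(x_{k,j},\rho_\infty)\le\frac1{k+j}.$$

A fixed free ultrafilter on $\N$ turns each bounded sequence $v$ of disjoint blocks into a type. Write $L(v)$ for the value of $L$ at this type. Let $v$ be a sequence of distinct terms of $u^\alpha$, for any $\alpha$. If all its indices belong to $I_k$, then Lemma \ref{stab}(i) gives
$$\lambda t_k(\alpha)\le L(v)\le L(\rho_k)+\kappa t_k(\alpha)\le(1+\kappa)t_k(\alpha).$$
If only finitely many of its indices belong to each $I_k$, the same lemma gives $L(v)\ge\lambda$.

Suppose $u^\alpha\sim^{perm}u^\beta$. Some infinite subset of $I_k$ is mapped by $\pi$ either into a single $I_l$, or onto a set meeting each $I_l$ finitely. For large $k$ the second possibility is excluded, since $C(1+\kappa)\delta_k<\lambda$. In the first, $t_k(\alpha)$ and $t_l(\beta)$ differ by a factor of at most $C(1+\kappa)/\lambda$. If $l\ne k$, they differ by a factor of at least $2^k$. Hence $l=k$ for large $k$, and $X$ is rich.\pff

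\subsection{The lower estimate}

We now also assume (\ref{c}). We begin with a sufficient condition for richness.

\begin{lemm}\label{criterion}
Let $(y_i)_{i\in I_k}$, $k\ge1$, be successive finite normalized families, and let $(a_i)$ be scalars with $\sum_{i\in I_k}|a_i|^q=1$ and $\eps_k:=\|\sum_{i\in I_k}a_iy_i\|\to0$. Suppose there is $0<\gamma\le1$ with the following property: for each $k$ there is $k'$ such that
$$\Big\|\sum_{i\in J}a_iy_{\varphi(i)}\Big\|\ge\gamma\norm{a|_J}_q$$
for all $J\subset I_k$ and all injections $\varphi:J\to\bigcup_{l\ge k'}I_l$. Then $X$ is rich.
\end{lemm}

\pf Pass to a subsequence of the families for which $k'=k+1$ and $\eps_k\le2^{-k}\gamma/(3S_k)$, where $S_k=1+|I_1|+\dots+|I_{k-1}|$. In doing so, leave room after the $k$-th family for a Krivine family $(x_i)_{i\in I_k}$. With $\delta_k=\gamma$ we obtain a system, and
$$\Big\|\sum_{i\in I_k}a_iu_i^\alpha\Big\|\le\eps_k+2t_k(\alpha)\le3t_k(\alpha).$$

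Suppose $u^\alpha\sim^{perm}u^\beta$. Split $I_k$ into the sets $J_<,J_=,J_>$ which $\pi$ maps into $\bigcup_{l<k}I_l$, $I_k$ and $\bigcup_{l>k}I_l$. As $|a_i|\le\eps_k$ on $I_k$, we have $\norm{a|_{J_<}}_q\le1/3$. So $\norm{a|_J}_q\ge1/3$ for $J=J_=$ or for $J=J_>$. Using the vectors $x_i$ in the first case and the vectors $y_i$ in the second, we get
$$\Big\|\sum_{i\in I_k}a_iu^\beta_{\pi(i)}\Big\|\ge\tfrac13\min\big(\tfrac12t_k(\beta),\gamma\big)=\tfrac16t_k(\beta).$$
Hence $t_k(\beta)\le18Ct_k(\alpha)$.\pff

A {\em list} is a nonempty finite sequence of normalized types, with repetitions allowed. A list of length $n$ is $\eps$-{\em small} if the product of its terms, {\em in every order}, has norm at most $\eps n^{1/q}$. By the upper estimate, repeating an $\eps$-small list any number of times gives a $\kappa\eps$-small list. A sublist of length $\eta n$ is $\eps\eta^{-1/q}$-small.

\begin{lemm}\label{cases}
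Suppose $X$ is not rich and fails the lower $q$-estimate. Then one of the following holds.
\begin{itemize}
\item[(A)] For every $\eps>0$ there are $n$ and an $n$-type, all of whose marginals equal the same normalized type, along which $\lim\norm{x_1+\dots+x_n}\le\eps n^{1/q}$.
\item[(B)] For every $\eps>0$ there is an $\eps$-small list.
\end{itemize}
\end{lemm}

\pf At most $M$ vectors of a family meet $[1,M]$, so the lower $q$-estimate fails after every $M$. We can thus find successive families and scalars as in Lemma \ref{criterion} with $\eps_k\to0$. Suppose there were $K$ such that, for each $n$, all families of at most $n$ blocks lying far enough out satisfied the lower $q$-estimate with constant $K$. Then that lemma would apply and $X$ would be rich.

It follows that for each $\eps>0$ there are $n$ and an $n$-type $\mathcal U$, with marginals $\sigma_1,\dots,\sigma_n$, such that
$$\sum_i\norm{\sigma_i}^q=1,\qquad\lim_{\mathcal U}\norm{x_1+\dots+x_n}\le\eps^2.$$

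{\em First case:} after a reordering of the coordinates, $\rho=\sigma_1*\dots*\sigma_n$ has norm at least $\eps$. Take $2n$ independent copies $(x_{j,1},\dots,x_{j,n})$, $j\le2n$, of $\mathcal U$, and put
$$z_p=\sum_{i=1}^nx_{p+i,i}\qquad(1\le p\le n).$$
These vectors are disjoint, and each has type $\rho$. Grouping the terms of $\sum_pz_p$ according to their copy gives $\lim\|\sum_pz_p\|\le\kappa\eps^2(2n)^{1/q}$. Dividing by $\norm\rho$, we obtain the conclusion of (A) for $2\kappa\eps$.

{\em Second case:} the product of the $\sigma_i$ has norm less than $\eps$ in every order. Discard those of norm zero, and put $p_i=\lceil\norm{\sigma_i}^{-q}\rceil\le2\norm{\sigma_i}^{-q}$. By (\ref{c}), the product $\sigma_i'$ of $p_i$ factors $\sigma_i$ has norm at least $c$. Let $R$ be a common multiple of the $p_i$, and form the list in which $\sigma_i'/\norm{\sigma_i'}$ is written $R/p_i$ times for each $i$. Its length is at least $R/2$.

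In any order, the product of this list has norm at most $c^{-1}$ times that of a word with exactly $R$ factors $\sigma_i$ for each $i$. Such a word splits into $R$ subwords, each an ordering of the $\sigma_i$, so its norm is at most $\kappa\eps R^{1/q}$. The list is therefore $2\kappa c^{-1}\eps$-small.

One of the two cases occurs for arbitrarily small $\eps$.\pff

\begin{prop}\label{A}
If (A) holds, then $X$ is rich.
\end{prop}

\pf Fix $l\ge1$. Let $\mathcal U$ be an $n$-type given by (A) for $\eps=1/l$, and let $\rho$ be its common marginal. For a large integer $R$, put
$$H=\sum_{r\le R}\frac1r,\qquad b_r=(rH)^{-1/q}\quad(r\le R),\qquad\theta_l=b_1\rho*\dots*b_R\rho.$$
Then $\norm b_q=1$ and $c\le\norm{\theta_l}\le\kappa$.

Let $G_l=\{1,\dots,n\}^R$. For $v\in G_l$ and $r\le R$, let $P(v,r)$ be the {\em line through $v$ in direction $r$}, that is, the set of the $n$ points which agree with $v$ outside the $r$-th coordinate. Attach to each line $P$ an independent copy $(x_{P,1},\dots,x_{P,n})$ of $\mathcal U$, the lines being ordered by increasing direction. Put
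$$y_v=\sum_{r\le R}b_rx_{P(v,r),v_r}\qquad(v\in G_l).$$
These vectors are disjoint, and define a $|G_l|$-type $\mathcal U_l$. There are $n^{R-1}$ lines in each direction. Grouping terms by lines, the upper estimate gives
\begin{equation}\label{gridsmall}
\lim\Big\|\sum_{v\in G_l}y_v\Big\|\le\frac\kappa l\,|G_l|^{1/q}.
\end{equation}

Let $S\subset G_l$ have $m$ elements, $1\le m\le l$, and let $\theta_S$ be the type of $m^{-1/q}\sum_{v\in S}y_v$. We claim that if $R$ is large enough, then for all such $S$ and all $1$-Lipschitz functions $f$,
\begin{equation}\label{gridclose}
|f(\theta_S)-f(\theta_l)|\le1/l.
\end{equation}

Two points share at most one line. So, outside a set of at most $l^2$ directions $r$, the lines $P(v,r)$, $v\in S$, are distinct. Delete from $m^{-1/q}\sum_Sy_v$ the terms in the exceptional directions. This changes it by at most $l^3b_1$ in norm, in the limit. The remaining terms come from different copies of $\mathcal U$. Their sum therefore has the type of the word in $\rho$ with coefficients
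$$b'_t=m^{-1/q}b_{\lceil t/m\rceil}\qquad(1\le t\le mR),$$
except that at most $l^3$ of these coefficients are replaced by $0$. Extend $b$ by zeros. The upper estimate then yields
$$|f(\theta_S)-f(\theta_l)|\le2l^3b_1+\kappa\norm{b'-b}_q.$$
Since $t\le m\lceil t/m\rceil\le t+m$, we have
$$H\norm{b'-b}_q^q\le\sum_{t\le R}\big(t^{-1/q}-(t+m)^{-1/q}\big)^q+\sum_{R<t\le mR}\frac1t\le m+\log m.$$
As $H\to\infty$ and $b_1\to0$ when $R\to\infty$, the claim follows.

Now let $l$ vary, regarding the sets $G_l$ as disjoint. Let $\theta$ be a limit of the $\theta_l$ along a free ultrafilter, so that $c\le\norm\theta\le\kappa$. Pass to a subsequence with $d(\theta_l,\theta)\to0$. By (\ref{gridsmall}) and (\ref{gridclose}), we can pick successive families $(y_v)_{v\in G_l}$ from suitable members of the ultrafilters $\mathcal U_l$ so that $|G_l|^{-1/q}\|\sum_{G_l}y_v\|\to0$ and so that the sets
$$Y_l=\Big\{|S|^{-1/q}\sum_{v\in S}y_v: S\subset G_l,\ 1\le|S|\le l\Big\}$$
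satisfy $\max_{z\in Y_l}d(z,\theta)\to0$. In particular we may assume $c/2\le\norm{y_v}\le2\kappa$.

Apply Lemma \ref{stab}(ii). If $A\subset\bigcup_{l\ge N}G_l$ and $|A|\le N$, then $\sum_Ay_v$ is a combination of one vector from each of at most $N$ sets $Y_l$, with coefficients $|A\cap G_l|^{1/q}$. By (\ref{c}),
$$\Big\|\sum_{v\in A}y_v\Big\|\ge\tfrac12c\norm\theta\,|A|^{1/q}\ge\tfrac12c^2|A|^{1/q}.$$
After normalizing the $y_v$, Lemma \ref{criterion} applies with $a_v=|G_l|^{-1/q}$ on $G_l$ and $\gamma=c^2/(4\kappa)$.\pff

We turn to (B). A set $V$ of normalized types is {\em deficient} if, for every $\eps>0$, some list with terms in $V$ is $\eps$-small. It is $m$-{\em regular} if
$$\norm{\sigma_1*\dots*\sigma_p}\ge\tfrac12p^{1/q}\quad\text{for all }p\le m\text{ and }\sigma_1,\dots,\sigma_p\in V.$$
The next lemma is where the choice of $q$ as the upper index is needed. The iteration at the end of its proof is in the spirit of James's blocking argument.

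\begin{lemm}\label{regular}
If (B) holds, then for every $m$ there is a deficient $m$-regular set.
\end{lemm}

\pf Suppose there is none for some $m$. Given a deficient set $V$, let $V'$ consist of the normalizations of the products $\sigma_1*\dots*\sigma_p$, with $p\le m$ and $\sigma_i\in V$, whose norm is less than $\frac12p^{1/q}$. We claim that $V'$ is deficient.

Take $2^{-l}$-small lists $(\sigma_v)_{v\in B_l}$ in $V$, $l\ge1$, with disjoint index sets. Give each $v\in B_l$ the {\em capacity} $1/|B_l|$. Call a tuple $e=(v_1,\dots,v_p)$ of indices an {\em edge} if $p\le m$ and $w_e=\sigma_{v_1}*\dots*\sigma_{v_p}$ has norm less than $\frac12p^{1/q}$. An edge of weight $\eta$ uses up an amount $\eta$ of the capacity of $v$ for each occurrence of $v$ in it. Enumerate the edges, and give each in turn the largest weight $\eta_e\ge0$ allowed by the remaining capacities. These weights are rational, and every edge contains an index whose capacity is exhausted.

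Let $F$ be the set of indices whose capacity is not exhausted in the limit. No edge lies in $F$. So $\{\sigma_v:v\in F\}$ is $m$-regular, and hence is not deficient. If $|F\cap B_l|\ge l^{-2}|B_l|$, the list indexed by $F\cap B_l$ is $2^{-l}l^2$-small; this can therefore happen for only finitely many $l$. Thus the exhausted indices have infinite total capacity, and so $\sum_e\eta_e=\infty$.

Choose finitely many edges whose total weight $T$ is as large as we wish. Choose an integer $R\ge1$ such that $R\eta_e$ and $R/|B_l|$ are integers for these edges and for the sets $B_l$ which they meet. Write $w_e/\norm{w_e}$ exactly $R\eta_e$ times for each chosen edge. This is a list in $V'$ of length $RT$.

Since $\norm{w_e}\ge1$, the product of this list in any order has norm at most that of a word in which each index $v\in B_l$ is used at most $R/|B_l|$ times. For each $l$, split the factors coming from $B_l$ into at most $R/|B_l|$ subwords with no repeated index. The upper estimate bounds the norm by
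$$\kappa\Big(\sum_l\frac R{|B_l|}\,2^{-lq}|B_l|\Big)^{1/q}\le\kappa R^{1/q}.$$
So the list is $\kappa T^{-1/q}$-small, which proves the claim.

By (B), the set $V$ of all normalized types is deficient. Hence all the iterates $V',V'',\dots$ are nonempty. By induction, an element of the $h$-th iterate is a word $b_1\sigma_1*\dots*b_p\sigma_p$ of norm one, with normalized $\sigma_i$, $p\le m^h$ and $\norm b_q\ge2^h$. Choose $r>q$ with $m^{1/q-1/r}<2$, and let $K$ be a constant for the lower $r$-estimate. Then
$$2^h\le\norm b_q\le m^{h(1/q-1/r)}\norm b_r\le Km^{h(1/q-1/r)}$$
for all $h$, a contradiction.\pff

\begin{prop}\label{B}
If (B) holds, then $X$ is rich.
\end{prop}

\pf We first construct lists $(\sigma_v)_{v\in B_n}$, $n\ge1$, with disjoint index sets, such that the $n$-th list is $4^{-n}$-small and
\begin{equation}\label{later}
\norm{\sigma_{v_1}*\dots*\sigma_{v_p}}\ge2^{-n-2}p^{1/q}\quad\text{if }p\le|B_n|\text{ and }v_1,\dots,v_p\in\bigcup_{l>n}B_l.
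\end{equation}
Let $V_0$ be a deficient set. Suppose deficient sets $V_0,\dots,V_{n-1}$ have been chosen. Take in each $V_h$ a $\frac124^{-n}$-small list $(\sigma_v^h)_{v\in B_n}$. By repeating lists which are small enough, we can arrange that all $n$ lists have the same index set $B_n$. Let $\sigma_v$ be the normalization of
$$\sigma_v^0*2^{-1}\sigma_v^1*\dots*2^{-(n-1)}\sigma_v^{n-1},$$
a type whose norm lies in $[1,2]$. By the triangle inequality, $(\sigma_v)_{v\in B_n}$ is $4^{-n}$-small. Then use Lemma \ref{regular} to choose a deficient $|B_n|$-regular set $V_n$. For $l>n$ and $v\in B_l$, the word $\sigma_v$ has a factor from $V_n$ with coefficient at least $2^{-n-1}$. This gives (\ref{later}).

Next we pass to sublists whose terms approach a single type. The sets $W\subset\bigcup B_n$ with
$$\sup_n2^n\big(|W\cap B_n|/|B_n|\big)^{1/q}<\infty$$
form a proper ideal containing the finite sets. Let $\mathcal V$ be an ultrafilter disjoint from it, and put $\sigma_\infty=\lim_{\mathcal V}\sigma_v$. The set $W_k=\{v:d(\sigma_v,\sigma_\infty)\le1/k\}$ belongs to $\mathcal V$. We can therefore choose inductively $n_1<n_2<\cdots$ so that the sets $C_k=W_k\cap B_{n_k}$ satisfy
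$$2^{n_k}\big(|C_k|/|B_{n_k}|\big)^{1/q}\ge2^kS_k,\qquad\text{where }S_k=1+|C_1|+\dots+|C_{k-1}|.$$
Put $\delta_k=2^{-n_k}/S_k$. The list indexed by $C_k$ is then $2^{-k}\delta_k$-small. Choose a system with $I_k=C_k\times\N$ and
$$d(y_{v,j},\sigma_v)\le\frac1{k+j},\qquad d(x_{v,j},\sigma_\infty)\le\frac1{k+j}\qquad(v\in C_k).$$

Suppose $u^\alpha\sim^{perm}u^\beta$, fix $k$, and put $N=|C_k|$. For each $v\in C_k$ choose an infinite subset of the row $\{v\}\times\N$ which $\pi$ maps either into a single row $\{v'\}\times\N$, or onto a set meeting each $I_l$ finitely. This divides $C_k$ into four classes, listed below. One of them, say $J$, has at least $N/4$ elements. Consider
$$\Big\|\sum_{v\in J}u^\alpha_{v,j_v}\Big\|\quad\text{and}\quad\Big\|\sum_{v\in J}u^\beta_{\pi(v,j_v)}\Big\|.$$
Take their iterated limits in the variables $j_v$, in a fixed order, along free ultrafilters containing the chosen sets. By Lemma \ref{stab}(i), the first limit is at most
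$$2^{-k}\delta_kN^{1/q}+\kappa t_k(\alpha)N^{1/q}\le(1+\kappa)t_k(\alpha)N^{1/q}.$$
The same lemma bounds the second limit from below in each of the four classes.
\begin{itemize}
\item $v'\in\bigcup_{l<k}C_l$. Some $v'$ occurs at least $|J|/S_k$ times. By (\ref{c}) the limit is at least $c|J|^{1/q}/S_k$.
\item $v'\in C_k$. Using the vectors $x_i$ and (\ref{c}), the limit is at least $c\,t_k(\beta)|J|^{1/q}$.
\item $v'\in\bigcup_{l>k}C_l$. By (\ref{later}) the limit is at least $2^{-n_k-2}|J|^{1/q}$.
\item The image meets each $I_l$ finitely. The corresponding vectors $y_i$ converge to $\sigma_\infty$, so by (\ref{c}) the limit is at least $c|J|^{1/q}$.
\end{itemize}
As $t_k(\beta)\le2^{-n_k}/S_k$, each of these bounds is at least $\frac c4t_k(\beta)|J|^{1/q}$. Hence $t_k(\beta)\le16Cc^{-1}(1+\kappa)\,t_k(\alpha)$, and $X$ is rich.\pff

\begin{theo}\label{main}
Let $X$ be a Banach space with a normalized unconditional basis $(e_n)$. Exactly one of the following holds.
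\begin{itemize}
\item The basis $(e_n)$ is equivalent to the canonical basis of $c_0$ or of some $\ell_p$, $1\le p<\infty$.
\item The relation $\EK$, and hence $E_0$, is Borel reducible to permutative equivalence on $dsb(X)$.
\end{itemize}
In the second case the reduction can be taken continuous, with values in the block-sequences of one fixed permutation of $(e_n)$.
\end{theo}

\pf In the first case $dsb(X)$ consists of a single class, so the alternatives exclude each other.

If $X$ is rich, the second alternative holds. The support of $u_i^\alpha$ does not depend on $\alpha$. Listing these supports one after another, with the unused coordinates inserted one at a time between them, gives the required permutation.

Suppose $X$ is not rich. By Proposition \ref{upper} it satisfies an upper $q$-estimate. If $q=\infty$, then $(e_n)$ is equivalent to the basis of $c_0$. If $q<\infty$, then (\ref{c}) holds by Proposition \ref{uniform}. Lemma \ref{cases} and Propositions \ref{A} and \ref{B} now show that $X$ satisfies a lower $q$-estimate. So $(e_n)$ is equivalent to the basis of $\ell_q$.\pff

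\section{Unconditional basic sequences, optimality, and block-sequences}

We first apply Theorem \ref{main} to spaces which need not have a basis.

\begin{theo}\label{subspaces}
Let $X$ be a separable Banach space. Either every normalized unconditional basic sequence in $X$ is equivalent to the canonical basis of $\ell_2$, or $\EK$ is Borel reducible to permutative equivalence between the normalized unconditional basic sequences of $X$.

In particular, a space with an unconditional basis is either isomorphic to $\ell_2$, or has $2^\omega$ subspaces spanned by pairwise permutatively inequivalent normalized unconditional bases.
\end{theo}

\pf Let $(x_n)$ be a normalized unconditional basic sequence in $X$ which is not equivalent to the basis of $\ell_2$. If it is equivalent to none of the canonical bases of $c_0$ and $\ell_p$, apply Theorem \ref{main} to its span. Otherwise $X$ contains a copy of $Y$, where $Y=c_0$ or $Y=\ell_p$, $p\ne2$. By Dvoretzky's theorem, $Y$ contains a copy of $(\sum_n\ell_2^n)_Y$. The natural basis of this space is unconditional and is equivalent to none of those canonical bases, so Theorem \ref{main} applies to it.\pff

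For $c_0$ and $\ell_p$, $p<2$, the conclusion of Theorem \ref{subspaces} was already known from \cite{FG}.

Let $T$ be Tsirelson's space in the form of Figiel and Johnson, with its unit vector basis $(e_n)$. We use three known facts, for which see \cite{CS}.
\begin{itemize}
\item $T$ contains no copy of $\ell_1$.
\item Normalized families of $n$ blocks lying after $n$ are equivalent to the basis of $\ell_1^n$, with a constant independent of $n$ (Casazza and Odell).
\item If $p_1<p_2<\cdots$, the normalized blocks $w_j$ are supported in $(p_j,p_{j+1}]$, and $k_j\in(p_j,p_{j+1}]$, then $(w_j)$ is equivalent to $(e_{k_j})$ (Casazza, Johnson and Tzafriri).
\end{itemize}

\begin{prop}\label{tsirelson}
Permutative equivalence on $dsb(T)$ is Borel bireducible with $\EK$.
\end{prop}

\pf One reduction is given by Theorem \ref{main}. For the other, let $\mathcal N_n$ be the compact space of $1$-unconditional norms on $\R^n$ for which the unit vectors have norm one, with the metric $\sup_{a\ne0}|\log(\norm a/\norm a')|$. For $u\in dsb(T)$, let $K_n(u)$ be the closure in $\mathcal N_n$ of the set of norms $a\mapsto\|\sum_{j\le n}a_ju_{i_j}\|$, where $i_1,\dots,i_n$ are distinct.

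The map $u\mapsto(K_n(u))_n$ is Borel, with values in a countable product of compact hyperspaces. On that product, being at uniformly bounded Hausdorff distance is a $K_\sigma$ equivalence relation. So it suffices to prove that
$$u\sim^{perm}v\iff\sup_nd_H(K_n(u),K_n(v))<\infty.$$

The direct implication is clear. If the supremum is finite, there are injections $\pi_n:\{1,\dots,n\}\to\N$ such that $(u_i)_{i\le n}$ and $(v_{\pi_n(i)})_{i\le n}$ are equivalent, uniformly in $n$. Along a subsequence, each $\pi_n(i)$ is either eventually constant or tends to infinity. Let $F$ be the set of indices $i$ of the second kind. By the second fact, the finite subfamilies of $(u_i)_{i\in F}$ are uniformly equivalent to $\ell_1$-bases. By the first fact, $F$ is finite. Moreover $(u_i)_{i\notin F}$ is permutatively equivalent to a subsequence of $v$.

Choose among the $u_i$, $i\notin F$, successive vectors $w_j$ with an integer $k_j$ strictly between the supports of $w_j$ and $w_{j+1}$. By the third fact, both $(w_j)$ and $(w_{j+1})$ are equivalent to $(e_{k_j})$. Shifting the $w_j$ by $|F|$ places makes room for the $u_i$, $i\in F$. By unconditionality, $u$ is therefore permutatively equivalent to $(u_i)_{i\notin F}$, and so to a subsequence of $v$. Symmetry and the Schroeder--Bernstein principle give $u\sim^{perm}v$.\pff

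Finally, the permutation of the basis in Theorem \ref{main} cannot be omitted. The following elementary example disproves Conjecture \ref{conj}(i), even for unconditional bases of superreflexive spaces.

\begin{prop}\label{two}
Let $1\le p<\infty$, $1\le r\le\infty$ and $r\ne p$. Give $X=(\sum_n\ell_r^n)_{\ell_p}$ its natural basis, listed one summand after another. Then $bb(X)$ has exactly two classes of permutative equivalence, namely those of the bases of $\ell_p$ and of $X$.
\end{prop}

\pf Let $u\in bb(X)$. Consider the terms of $u$ which meet at least two summands, and number them in increasing order. No summand meets two of the odd-numbered terms, or two of the even-numbered ones. So these terms form a finite or infinite sequence equivalent to an $\ell_p$-basis. The terms contained in a single summand form the natural basis of an $\ell_p$-sum of finite-dimensional $\ell_r$-spaces.

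By unconditionality, $u$ is thus permutatively equivalent to the natural basis of $(\sum_j\ell_r^{m_j})_{\ell_p}$ for some integers $m_j\ge1$. If $(m_j)$ is bounded, this is equivalent to the basis of $\ell_p$. If not, the Schroeder--Bernstein principle shows that it is permutatively equivalent to the basis of $X$. Both classes occur, and they are distinct because $r\ne p$.\pff

We do not know how to characterize the bases for which $E_0$ fails to be reducible to $\sim^{perm}$ on $bb(X)$. Nor do our invariants distinguish the closed linear spans up to isomorphism, so Theorem \ref{subspaces} leaves the conjecture of \cite{FR} open, even for spaces with an unconditional basis.

\end{document}
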